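# Torsion in classifying spaces of gauge groups over two-dimensional complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a principal bundle over a finite connected complex of dimension at most two, with arbitrary compact connected structure group. For every prime $p$ we determine whether the classifying space of the gauge group of $P$ has $p$-torsion. Over $S^2$ we also decompose its entire integral cohomology as a direct sum of shifted cohomologies of classifying spaces of Levi subgroups. For the $PU(n)$-bundle of class $k$ over $S^2$, the torsion has exponent exactly $\gcd(n,k)$.

## 1. Introduction

Let $G$ be a compact connected Lie group and $P$ a principal $G$-bundle over a finite connected CW complex $K$. The classifying space of the gauge group of $P$ is equivalent to the component $X(P)$ of $\operatorname{Map}(K,BG)$ that classifies $P$ [AB, Go]. For $K=S^2$ and the bundle of class $k\in\pi_1G$, we write $X_k$. A space *has $p$-torsion* if its integral homology does, and $p$ is then a *torsion prime* of the space.

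### Previous results

- Atiyah and Bott [AB] proved that $X(P)$ is torsion-free for $G=U(n)$ over a closed oriented surface.
- Tsukuda [Ts] proved that $X_1$ is torsion-free for $G=SO(3)$, although $BSO(3)$ is not.
- Minowa [Mi] proved that $X_1$ is torsion-free for $G=SO(n)$, $n\ge3$, exactly when $n\le4$. He computed the cohomology rings in these two cases, building on Takeda's work on $U(n)$ [Ta].
- Kameko [Kam] proved that for $G=PU(n)$, the space $X_k$ has $p$-torsion exactly when $p$ divides both $n$ and $k$.

To our knowledge these are the strongest earlier results on this question. We extend them to all compact connected groups and all finite two-dimensional bases. Over $S^2$ we also determine the cohomology groups themselves in terms of classifying spaces of compact Lie groups.

### Notation

Fix a maximal torus $T$, positive roots $\Phi^+$ and simple roots $\Delta$. Let $\Lambda=\operatorname{Hom}(S^1,T)$, let $Q^\vee$ be the coroot lattice, and put
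$$\Pi=\pi_1G=\Lambda/Q^\vee.$$
For $k\in\Pi$, let $\Lambda_k^+$ be the set of dominant cocharacters in the class $k$. For $\lambda\in\Lambda_k^+$, let $L_\lambda$ be the centralizer of $\lambda(S^1)$ in $G$, and put
$$d_\lambda=\sum_{\alpha\in\Phi^+}\max\{\langle\alpha,\lambda\rangle-1,\,0\}.$$
There is exactly one $\mu_k\in\Lambda_k^+$ with $d_{\mu_k}=0$, the minuscule (possibly central) representative of $k$ [Bou]. For a subgroup $A\subset\Pi$, define
$$L(k)=L_{\mu_k},\qquad L(A)=\bigcap_{k\in A}L(k).$$
These groups are centralizers of tori, so they are connected. The Dynkin diagram of $L(A)$ is obtained by deleting the simple roots that are nonzero on some $\mu_k$ with $k\in A$. In particular, $L(0)=G$.

If $\dim K\le2$, then $P$ is classified by a class $o(P)\in H^2(K;\Pi)$. Let $A(P)\subset\Pi$ be the image of the associated homomorphism $H_2(K;\mathbb Z)\to\Pi$.

### New results

**Theorem A.** *For every compact connected $G$, every $k\in\pi_1G$ and every commutative ring $R$, there is an isomorphism of graded $H^*(BG;R)$-modules*
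$$H^*(X_k;R)\;\cong\;\bigoplus_{\lambda\in\Lambda_k^+}H^{*-2d_\lambda}(BL_\lambda;R).$$

**Theorem B.** *Let $G$ be a nonabelian compact connected Lie group, $K$ a finite connected CW complex of dimension at most $2$, $P$ a principal $G$-bundle over $K$, and $p$ a prime.*

1. *If $H_1(K;\mathbb Z_{(p)})=0$, then $X(P)$ has $p$-torsion if and only if $L(A(P))$ does.*
2. *If $H_1(K;\mathbb Z_{(p)})$ is nonzero and free, then $X(P)$ has $p$-torsion if and only if $G$ does.*
3. *If $H_1(K;\mathbb Z)$ has $p$-torsion, then $X(P)$ has $p$-torsion.*

The three cases are exhaustive, and Borel's theorem (F1) below reads off the torsion primes of a Lie group from its root datum. If $G$ is a torus, then $X(P)$ is equivalent to the product of $BG$ and a torus, so it is torsion-free. The problem is therefore settled for bases of dimension at most two. Higher-dimensional bases are not treated here.

Let $t(H)$ denote Grothendieck's torsion index of a compact connected group $H$; it is recalled in §4.

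**Theorem C.** *The integer $t(L(k))$ annihilates all torsion in $H^*(X_k;\mathbb Z)$. For $G=PU(n)$, the torsion subgroup has exponent exactly $\gcd(n,k)$, and $H^3(X_k;\mathbb Z)\cong\mathbb Z/\gcd(n,k)$.*

Kameko's theorem is the statement about which primes divide this exponent.

**Corollary D.** *Let $G$ be nonabelian and let $K$ be a closed connected surface. The torsion primes of $X(P)$ are:*

- *those of $L(k)$, if $K=S^2$ and $P$ has class $k$;*
- *those of $G$, if $K$ is orientable of positive genus;*
- *those of $G$ together with $2$, if $K$ is nonorientable.*

Section 6 tabulates the answer over $S^2$ for all simple groups. New torsion-free examples include the nontrivial bundles for $PSp(2r+1)$ and for the half-spin groups $HSpin(8r+4)$, $r\ge1$. For a nontrivial bundle with adjoint group $E_6$, there is $2$-torsion but no $3$-torsion.

## 2. Standard facts

Cohomology has integer coefficients unless stated otherwise. For a $G$-space $Z$, write $Z_{hG}=EG\times_GZ$ and $H_G^*(Z)=H^*(Z_{hG})$. We use the following known results.

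**(F1)** [Bor]. For a compact connected Lie group $H$, the following are equivalent:

- $H$ has $p$-torsion;
- $BH$ has $p$-torsion;
- $\pi_1H$ has an element of order $p$, or some simple factor of the universal cover of $[H,H]$ has $p$-torsion.

The simply connected simple groups of types $A_n$ and $C_n$ have no torsion. The torsion primes are $2$ for $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) and $G_2$; they are $2,3$ for $F_4,E_6,E_7$; and they are $2,3,5$ for $E_8$.

**(F2)** [MT]. Let $S$ be a simply connected compact simple group with $p$-torsion, and let $x_3$ generate $H^3(S;\mathbb F_p)$. Then $\beta\mathcal P^1x_3\ne0$, where $\beta$ is the Bockstein and $\mathcal P^1=Sq^2$ if $p=2$. In the usual presentations of $H^*(S;\mathbb F_p)$, this class is $x_3^2$, $x_8$ or $x_{12}$ for $p=2,3,5$ respectively.

**(F3)** [PS, Ch. 8], [Zh, §§1.6, 2.1]. Let $G$ act on $\Omega G$ by conjugation. The affine Grassmannian $\mathrm{Gr}$ of $G_{\mathbb C}$ is equivariantly identified with the space of polynomial loops in $\Omega G$, and the inclusion is a weak equivalence.

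The component $\mathrm{Gr}_k\subset\Omega_kG$ is the disjoint union of smooth connected $G_{\mathbb C}$-varieties $\mathrm{Gr}^\lambda$, $\lambda\in\Lambda_k^+$, of dimension $\sum_{\alpha>0}\langle\alpha,\lambda\rangle$. The closure of a stratum is projective, and its boundary is a union of strata of smaller dimension. The topology is the direct limit topology. There is a $G_{\mathbb C}$-equivariant, locally trivial algebraic fibration
$$\mathrm{Gr}^\lambda\longrightarrow G/L_\lambda$$
over a flag variety, with fibre $\mathbb C^{d_\lambda}$.

The strata are unions of Schubert cells. These are complex affine spaces, and $\mathrm{Gr}_k$ has finitely many in each dimension. Thus $H_*(\Omega_kG)$ is free, of finite type, and concentrated in even degrees. Since $\mathrm{Gr}^{\mu_k}=G/L(k)$ is a closed union of cells,
$$H^*(\Omega_kG)\longrightarrow H^*(G/L(k))\quad\text{is surjective.}\tag{1}$$

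**(F4)** [HMR, Ch. II], [MP]. For finite $K$, the components of the free and based mapping spaces from $K$ to a simply connected space are nilpotent. The space $X(P)$ has a CW model with finite skeleta. Its $p$-localization and rationalization are the corresponding components of $\operatorname{Map}(K,BG_{(p)})$ and $\operatorname{Map}(K,BG_{\mathbb Q})$.

A $\mathbb Z_{(p)}$-homology equivalence of finite connected complexes induces weak equivalences on the free and based mapping spaces into $BG_{(p)}$. In a fibration of connected nilpotent spaces, the fundamental group of the base acts nilpotently on the homology of the fibre [BK, Ch. II, §§4–5].

**(F5)** [Ko, Ch. 3]. An irreducible complex projective variety with an algebraic group action has an equivariant projective resolution of singularities that is an isomorphism over the smooth locus.

We also need the usual clutching model.

**Lemma 2.1.** *Let $P$ be the bundle over $W=\bigvee_{i=1}^mS^2$ with classes $k_1,\dots,k_m$, and put $Z=\prod_i\Omega_{k_i}G$. There is a weak equivalence $Z_{hG}\to X(P)$ over $BG$.*

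*Proof.* Place the base point of each sphere at $1$ on its equator. Form a principal bundle over $W\times Z$ by gluing trivial bundles over the hemispheres, using the loop $\gamma_i$ on the $i$-th equator. The formula
$$g\cdot(x,(\gamma_i),h)=(x,(g\gamma_ig^{-1}),gh)$$
is compatible with the gluing, so this bundle is equivariant.

It therefore gives a bundle over $W\times Z_{hG}$. The restriction to $\{*\}\times Z_{hG}$ is classified by the projection $Z_{hG}\to BG$. Choose a classifying map extending this projection. Its adjoint is a map of fibrations over $BG$. On fibres it is the clutching equivalence $\prod_i\Omega_{k_i}G\to\prod_i\Omega^2_{k_i}BG$. ∎

## 3. The integral splitting

We split the stratification of $\mathrm{Gr}_k$ by taking closures of graphs. This device comes from the motivic decompositions of Karpenko [Kar] and Chernousov–Gille–Merkurjev [CGM].

**Lemma 3.1.** *Let a connected complex algebraic group act on a projective variety $Z$, possibly reducible. Let $U\subset Z$ be a nonempty smooth connected invariant Zariski-open subset. Let $q:U\to F$ be an equivariant morphism to a smooth connected projective variety.*

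*Then there are a smooth connected projective variety $M$ and equivariant morphisms $a:M\to Z$ and $b:M\to F$ such that $a^{-1}(U)\to U$ is an isomorphism and $b=qa$ on $a^{-1}(U)$.*

*Proof.* Let $\Gamma\subset Z\times F$ be the closure of the graph of $q$. It is irreducible and invariant. The graph is closed in $U\times F$, so the part of $\Gamma$ over $U$ is isomorphic to $U$. Apply (F5) to $\Gamma$, and let $a$ and $b$ be induced by the two projections. ∎

In any bounded range of degrees, $EG$ can be replaced by a closed, highly connected manifold $E$ with free $G$-action, such as a Stiefel manifold. Write $Z_E=E\times_GZ$. If $M$ is a smooth projective $G_{\mathbb C}$-variety, then $M_E$ is a closed oriented manifold. Poincaré duality on these manifolds defines the usual equivariant Gysin maps $b_!$. They are functorial and $H^*(BG;R)$-linear.

**Proposition 3.2.** *In Lemma 3.1, suppose that the group is $G_{\mathbb C}$ and that $q$ is locally trivial with fibre $\mathbb C^d$. Put $Z'=Z\setminus U$. Then*
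$$(\mathrm{res},\,b_!a^*):H_G^*(Z;R)\longrightarrow H_G^*(Z';R)\oplus H_G^{*-2d}(F;R)$$
*is an isomorphism.*

*Proof.* We omit $R$ from the notation. It suffices to show that the composite
$$H_G^i(Z,Z')\longrightarrow H_G^i(Z)\xrightarrow{\ b_!a^*\ }H_G^{i-2d}(F)\tag{2}$$
is an isomorphism for every $i$. Indeed, the long exact sequence of $(Z,Z')$ then breaks into short exact sequences, and $b_!a^*$ splits them.

Choose a sufficiently connected $E$, and identify $U$ with $a^{-1}(U)\subset M$. We have $H^i(Z_E,Z'_E)=H_c^i(U_E)$. So (2) becomes
$$H_c^i(U_E)\longrightarrow H^i(M_E)\xrightarrow{\ b_!\ }H^{i-2d}(F_E),$$
where the first map is extension by zero.

Put $r=\dim_{\mathbb R}U_E$. Under Poincaré duality this composite is
$$H_{r-i}(U_E)\longrightarrow H_{r-i}(M_E)\xrightarrow{\ b_*\ }H_{r-i}(F_E).$$
It is induced by $q:U_E\to F_E$, a fibre bundle with contractible fibres. Hence it is an isomorphism. ∎

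**Proof of Theorem A.** By Lemma 2.1 and (F3), $H^*(X_k;R)\cong H_G^*(\mathrm{Gr}_k;R)$.

An element of $\Lambda_k^+$ is determined by its values on the simple roots. So there are only finitely many strata of each dimension, and only finitely many $\lambda$ with a given $d_\lambda$. Enumerate the strata $\mathrm{Gr}^{\lambda_1},\mathrm{Gr}^{\lambda_2},\dots$ in order of nondecreasing dimension. Let $Z_j$ be the union of the first $j$. Then $Z_j$ is projective and $\mathrm{Gr}^{\lambda_j}$ is open in it.

Since $(G/L_\lambda)_{hG}\simeq BL_\lambda$, Proposition 3.2 gives
$$H_G^*(Z_j;R)\cong H_G^*(Z_{j-1};R)\oplus H^{*-2d_{\lambda_j}}(BL_{\lambda_j};R),$$
where restriction is the first projection. In each degree the inverse system is eventually constant. Milnor's exact sequence identifies its limit with $H_G^*(\mathrm{Gr}_k;R)$. ∎

**Examples.** For $G=SO(n)$, each $L_\lambda$ is isomorphic to $U(n_1)\times\dots\times U(n_s)\times SO(r)$. Theorem A and the known groups $H^*(BSO(r))$ [Br] therefore give all integral cohomology groups of $X_0$ and $X_1$. In particular, every nonzero torsion element has order $2$.

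For $G=PU(p)$ with $p$ prime, every proper $L_\lambda$ has a simply connected commutator subgroup with factors of type $A$, so it is torsion-free. Hence the torsion subgroups of $H^*(X_0)$ and $H^*(BPU(p))$ are isomorphic in every degree.

## 4. The torsion index of a $G$-space

Call a $G$-space $Z$ *even* if it is path-connected and $H_*(Z)$ is free, of finite type, and concentrated in even degrees. Consider the bundle
$$G/T\longrightarrow Z_{hT}=(Z\times G/T)_{hG}\xrightarrow{\ \varpi\ }Z_{hG}.$$
Put $2N=\dim G/T$. Define $\tau(Z)$ to be the nonnegative generator of the image of
$$H_T^{2N}(Z)\longrightarrow H^{2N}(G/T)=\mathbb Z.$$
For a point, this is the *torsion index* $t(G)$ [Gr, To]. It is positive: the equivariant Euler class of $G/T$ shows that it divides the order of the Weyl group.

The next lemma extends the classical arguments of Borel and Grothendieck from a point to an even space. A similar parity argument, for the fibration $BU(n)\to BPU(n)$, appears in [Kam, §2].

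**Lemma 4.1.** *Let $Z$ and $Z'$ be even $G$-spaces.*

1. *If there is a $G$-map $Z\to Z'$, then $\tau(Z)$ divides $\tau(Z')$. In particular, $\tau(Z)>0$.*
2. *If that map is surjective on integral cohomology, then $\tau(Z)=\tau(Z')$.*
3. *The integer $\tau(Z)$ annihilates the torsion of $H_G^*(Z)$. Moreover, $Z_{hG}$ has $p$-torsion if and only if $p\mid\tau(Z)$.*

*Proof.* Part 1 is naturality; for positivity take $Z'$ to be a point.

The Serre spectral sequences of $Z_{hT}\to BT$ and $Z'_{hT}\to BT$ collapse for parity reasons. So $H_T^*(Z)$ is torsion-free and concentrated in even degrees. It is generated over $H^*(BT)$ by any lifts of a basis of $H^*(Z)$. Under the hypothesis of part 2, these lifts can be chosen in the image of $H_T^*(Z')$. Then $H_T^*(Z')\to H_T^*(Z)$ is surjective, which proves part 2.

For part 3, choose $y\in H_T^{2N}(Z)$ with fibre integral $\varpi_!y=\tau(Z)$. For $x\in H_G^*(Z)$,
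$$\varpi_!(y\cdot\varpi^*x)=\tau(Z)\,x.$$
If $x$ is torsion or has odd degree, then $\varpi^*x=0$, so $\tau(Z)x=0$. This proves the annihilation statement and the "only if" direction.

Conversely, suppose that $Z_{hG}$ has no $p$-torsion. We have just seen that its odd-degree cohomology is torsion. Hence $H_G^*(Z;\mathbb Z_{(p)})$ is concentrated in even degrees. The $\mathbb Z_{(p)}$-cohomology Serre spectral sequence of $\varpi$ has constant coefficients, because $G$ is connected, and it collapses by parity. Restriction to $G/T$ is therefore surjective over $\mathbb Z_{(p)}$, so $p\nmid\tau(Z)$. ∎

Taking $Z$ to be a point and using (F1), we recover the fact that $p\mid t(G)$ exactly when $G$ has $p$-torsion.

For $I\subset\Delta$, let $L_I\supset T$ be the compact standard Levi subgroup with simple roots $I$. Then $L_I\cap L_J=L_{I\cap J}$. All the groups $L(k)$ and $L(A)$ have this form. Let $\mathsf B\subset\mathsf P_I\subset G_{\mathbb C}$ be the standard Borel and parabolic subgroups, so that $G/L_I=G_{\mathbb C}/\mathsf P_I$.

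**Lemma 4.2.** *For $L=L_I$, we have $\tau(G/L)=t(L)$.*

*Proof.* For $Z=G/L$, the bundle $\varpi$ is $(G/T)_{hL}\to BL$. Thus $\tau(G/L)$ and $t(L)$ generate, respectively, the images of
$$\int_{G/T}:H_L^{\dim G/T}(G/T)\to\mathbb Z,\qquad \int_{L/T}:H_L^{\dim L/T}(L/T)\to\mathbb Z.$$
For the inclusion $i:L/T\to G/T$ we have $\int_{G/T}i_!y=\int_{L/T}y$. So the second image is contained in the first.

For the reverse inclusion, let $\mathsf P_I^-$ be the opposite parabolic subgroup and put $\mathsf B_L=\mathsf B\cap L_{\mathbb C}$. The orbit
$$U=\mathsf P_I^-\mathsf B/\mathsf B\cong\mathsf P_I^-/\mathsf B_L$$
is open in $G/T$. The Levi projection $\mathsf P_I^-\to L_{\mathbb C}$ induces an $L_{\mathbb C}$-equivariant morphism $U\to L_{\mathbb C}/\mathsf B_L=L/T$.

Lemma 3.1 now gives equivariant morphisms $a:M\to G/T$ and $b:M\to L/T$, with $a$ of degree one. Hence, for $x\in H_L^{\dim G/T}(G/T)$,
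$$\int_{G/T}x=\int_Ma^*x=\int_{L/T}b_!a^*x.$$
So the two images agree. ∎

**Lemma 4.3.** *The diagonal map $G/L_{I_1\cap\dots\cap I_m}\to\prod_iG/L_{I_i}$ is surjective on integral cohomology.*

*Proof.* By induction and the Künneth theorem, it suffices to treat two subsets $I,J$.

The fibre $L_I/L_{I\cap J}$ of $G/L_{I\cap J}\to G/L_I$ maps homeomorphically onto the $L_I$-orbit of the base point of $G_{\mathbb C}/\mathsf P_J$. By the Iwasawa decomposition, $\mathsf P_I=L_I\mathsf B$, so this orbit is also the $\mathsf P_I$-orbit. It is therefore compact and $\mathsf B$-stable, and so it is a closed union of Schubert cells.

Consequently $H^*(G/L_J)\to H^*(L_I/L_{I\cap J})$ is surjective. By the Leray–Hirsch theorem, $H^*(G/L_{I\cap J})$ is generated over $H^*(G/L_I)$ by classes pulled back from $G/L_J$. ∎

**Proposition 4.4.** *Let $k_1,\dots,k_m$ generate $A\subset\Pi$, and put $Z=\prod_i\Omega_{k_i}G$. Then*
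$$\tau(Z)=t\Bigl(\bigcap_iL(k_i)\Bigr)=t(L(A)).$$
*For the corresponding bundle $P$ over $\bigvee_{i=1}^mS^2$, this integer annihilates the torsion of $H^*(X(P))$. The spaces $X(P)$, $\bigcap_iL(k_i)$ and $L(A)$ have the same torsion primes.*

We allow $m=0$, in which case $Z$ is a point and the intersection is $G$.

*Proof.* Put $L=\bigcap_iL(k_i)$. By (1) and Lemma 4.3, the $G$-map
$$G/L\longrightarrow\prod_iG/L(k_i)\longrightarrow Z$$
is surjective on cohomology. Lemmas 4.1(2) and 4.2 give $\tau(Z)=t(L)$.

Let $k'\in A$. Pointwise multiplication and inversion of loops give a $G$-map $Z\to\Omega_{k'}G$. Hence there are $G$-maps in both directions between $Z$ and $Z\times\Omega_{k'}G$. By Lemma 4.1(1), adjoining $k'$ to the list does not change $\tau$.

There are only finitely many standard Levi subgroups. So after adjoining finitely many suitable elements of $A$, the intersection becomes $L(A)$. This proves the second equality. The remaining assertions follow from Lemmas 2.1 and 4.1(3). ∎

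**Proof of Theorem C.** The first assertion is Proposition 4.4 with $m=1$.

Let $G=PU(n)$, $0\le k<n$, and $d=\gcd(n,k)$. Then
$$L(k)=\bigl(U(k)\times U(n-k)\bigr)/S^1,\qquad L(\langle k\rangle)=U(d)^{n/d}/S^1,$$
where $S^1$ is the group of scalar matrices.

*Upper bound.* Let $x_{ij}$, for $1\le i\le n/d$ and $1\le j\le d$, be the diagonal characters of $U(d)^{n/d}$. Their differences are characters of $T\subset PU(n)$. So
$$f=\prod_{j=2}^d(x_{11}-x_{1j})\prod_{(i,j)\ne(1,1)}(x_{ij}-x_{11})^{d-j}$$
lies in $H^*(BT)$.

The space $L(\langle k\rangle)/T$ is a product of $n/d$ complete flag manifolds of $\mathbb C^d$. In its cohomology, $\prod_j(z-x_{1j})=z^d$ for an indeterminate $z$. Evaluating this identity and its derivative at $z=x_{11}$ gives
$$x_{11}^d=0,\qquad\prod_{j=2}^d(x_{11}-x_{1j})=d\,x_{11}^{d-1}.$$
Thus $f$ restricts to $d\prod_{i,j}x_{ij}^{d-j}$, which is $d$ times a generator of the top cohomology. Hence $t(L(\langle k\rangle))$ divides $d$. By Proposition 4.4, $d$ annihilates all torsion in $H^*(X_k)$.

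*Lower bound.* Each $BL_\lambda$ is simply connected with rational cohomology in even degrees, and only $\mu_k$ has $d_\lambda=0$. So Theorem A gives
$$H^3(X_k)\cong H^3(BL(k))\cong\operatorname{Ext}(\pi_1L(k),\mathbb Z).$$
The group $\pi_1L(k)$ is $\mathbb Z^2/\mathbb Z(k,n-k)$ if $k\ne0$, and $\mathbb Z/n$ if $k=0$. In both cases $H^3(X_k)\cong\mathbb Z/d$. ∎

## 5. Proof of Theorem B

Put $X=X(P)$, and let $f:K\to BG$ be a based classifying map. Let $b$ and $m$ be the ranks of $H_1(K)$ and $H_2(K)$. The group $H_2(K)$ is free, because $\dim K\le2$.

Since $\pi_3BG=0$, the map $BG\to K(\Pi,2)$ is $4$-connected. The induced map on spaces of maps from $K$ is therefore $2$-connected. This gives the classification of bundles by $o(P)$, and also
$$H_1(X)\cong\pi_1X\cong\operatorname{Hom}(H_1(K),\Pi).\tag{3}$$
Similarly $[K,BG_{(p)}]=H^2(K;\Pi_{(p)})$. By universal coefficients,
$$[K,BG_{(p)}]=\operatorname{Hom}(H_2(K),\Pi_{(p)})\quad\text{if $H_1(K)$ has no $p$-torsion.}\tag{4}$$

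### 5.1. Part 1

Choose a map $K\to(\mathbb CP^\infty)^m$ inducing an isomorphism on $H_2$. By cellular approximation it factors through a map $q:K\to W=\bigvee^mS^2$. Since $H_1(K;\mathbb Z_{(p)})=0$, the map $q$ is a $\mathbb Z_{(p)}$-homology equivalence.

Let $P'$ be the bundle over $W$ given by the homomorphism $H_2(W)\cong H_2(K)\to\Pi$. Then $A(P')=A(P)$. By (4), the bundles $q^*P'$ and $P$ define the same class in $[K,BG_{(p)}]$. By (F4),
$$X(P')_{(p)}\simeq X(P)_{(p)}.$$
Proposition 4.4 completes the proof of part 1.

### 5.2. Part 2, when $G$ has no $p$-torsion

Choose a based cellular map $C=\bigvee^bS^1\to K$ inducing an isomorphism on $H_1(-;\mathbb Z_{(p)})$. Replacing $K$ by the reduced mapping cylinder, we may assume that $C$ is a subcomplex. The dimension is still at most two.

Then $H_1(K/C;\mathbb Z_{(p)})=0$ and $H_2(K)\cong H_2(K/C)$. As in §5.1, there is a $\mathbb Z_{(p)}$-homology equivalence $K/C\to\bigvee^mS^2$. So each component of $\operatorname{Map}_*(K/C,BG_{(p)})$ is equivalent to $(\Omega_0G)_{(p)}^m$. By (4), exactly one of these components maps to the component of $f$.

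Restriction to $C$ and evaluation at the base point therefore give fibrations of connected nilpotent spaces
$$(\Omega_0G)^m_{(p)}\longrightarrow\operatorname{Map}_*(K,BG_{(p)})_f\longrightarrow(G_{(p)})^b,$$
$$\operatorname{Map}_*(K,BG_{(p)})_f\longrightarrow X_{(p)}\longrightarrow BG_{(p)}.$$

Write $h_{\mathbb F}(Y)$ for the Poincaré series of $Y$ over a field $\mathbb F$. By (F4), the local systems in the two Serre spectral sequences have finite filtrations with constant quotients. Hence, coefficient by coefficient,
$$h_{\mathbb F_p}(X)\le h_{\mathbb F_p}(BG)\,h_{\mathbb F_p}(G)^b\,h_{\mathbb F_p}(\Omega_0G)^m=h_{\mathbb Q}(BG)\,h_{\mathbb Q}(G)^b\,h_{\mathbb Q}(\Omega_0G)^m.\tag{5}$$
The equality holds because none of $BG$, $G$ and $\Omega_0G$ has $p$-torsion.

The space $BG_{\mathbb Q}$ is a product of spaces $K(\mathbb Q,2e)$. By Thom's theorem (see [AB, §2]), each component of $\operatorname{Map}(K,K(\mathbb Q,2e))$ is equivalent to
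$$K(\mathbb Q,2e)\times K(\mathbb Q,2e-1)^b\times K(\mathbb Q,2e-2)^m,$$
with the last factor omitted if $e=1$. So the right side of (5) equals $h_{\mathbb Q}(X)$.

Thus $h_{\mathbb F_p}(X)\le h_{\mathbb Q}(X)$. By universal coefficients, $X$ has no $p$-torsion.

### 5.3. Part 2, when $G$ has $p$-torsion

Here $b\ge1$. If $\Pi$ has $p$-torsion, then so does $X$, by (3). Assume from now on that $\Pi$ has no $p$-torsion.

Let $\widetilde G$ be the universal cover of $[G,G]$. By (F1), some simple factor $S$ of $\widetilde G$ has $p$-torsion. In the fibration
$$B\widetilde G\to BG\to K(\Pi,2),$$
the fibre is $3$-connected and $H^5(K(\Pi,2);\mathbb F_p)=0$. So $H^4(BG;\mathbb F_p)\to H^4(B\widetilde G;\mathbb F_p)$ is surjective. Choose $x\in H^4(BG;\mathbb F_p)$ restricting to a generator of $H^4(BS;\mathbb F_p)$.

Form the slant product
$$y=\mathrm{ev}^*(x)/[S^1]\in H^3(\operatorname{Map}(S^1,BG);\mathbb F_p).$$
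Its restriction to $\Omega BG\simeq G$ is, up to sign, the cohomology suspension of $x$. So its pullback to $S$ generates $H^3(S;\mathbb F_p)$. By (F2), $\beta\mathcal P^1y$ restricts nontrivially to $\Omega BG$.

We claim that the inclusion $\Omega BG\to\operatorname{Map}(S^1,BG)$ factors through $X$ up to homotopy. Since $b\ge1$, there are based maps $\gamma:S^1\to K$ and $\rho:K\to S^1$ with $\rho\gamma\simeq\mathrm{id}$. The pair $(S^1\times BG,\,S^1\vee BG)$ is $2$-connected. So $(\rho,f)$ deforms to a based map
$$g:K\to S^1\vee BG.$$
Define
$$j:\Omega BG\to\operatorname{Map}(K,BG),\qquad j(u)=(u\vee\mathrm{id})\circ g.$$
The constant loop goes to a map homotopic to $f$. Since $\Omega BG$ is connected, $j$ lands in $X$.

Since $\pi_1(S^1\vee BG)=\mathbb Z$, the loop $g\gamma$ is based homotopic to the inclusion of $S^1$. Thus the composite of $j$ with the restriction map $\gamma^\#:X\to\operatorname{Map}(S^1,BG)$ is homotopic to the inclusion. This proves the claim.

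It follows that $\beta\bigl(\mathcal P^1(\gamma^\#)^*y\bigr)\ne0$ in $H^*(X;\mathbb F_p)$. A nonzero Bockstein implies that $X$ has $p$-torsion. This completes part 2.

### 5.4. Part 3

By (3), we may again assume that $\Pi$ has no $p$-torsion. We construct two maps $\mathbb CP^N\to X$ that agree rationally, and then distinguish them using complex K-theory $KU$.

**Choices.** Choose $e\in H^2(K)$ of order $p$. Since $G$ is nonabelian, there is a simple root $\alpha$. The coroot $\alpha^\vee$ is primitive in $Q^\vee$, and $\Lambda/Q^\vee$ has no $p$-torsion. Hence $\alpha^\vee\notin p\Lambda$. Choose a character $\nu_0$ of $T$ with
$$p\nmid\langle\nu_0,\alpha^\vee\rangle.\tag{6}$$

Let $V$ be the irreducible complex representation of $G$ with extreme weight $\nu_0$. Write $m_\nu$ for its weight multiplicities, so that $m_{\nu_0}=1$. Choose $\eta\in\Lambda$ such that the integers $\langle\nu,\eta\rangle$ are distinct for distinct weights $\nu$ of $V$. Choose $N\ge1$ such that these integers lie among $N+1$ consecutive integers.

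Put $Y=\mathbb CP^N$. Let $h$ be the hyperplane line bundle and $u=c_1(h)$.

**Two families of bundles.** Since $\dim K\le2$, the class $o(P)$ lifts to a class $\xi\in H^2(K;\Lambda)$. Another lift is $\xi'=\xi+e\otimes\alpha^\vee$. The classes
$$\xi+u\otimes\eta,\qquad\xi'+u\otimes\eta$$
in $H^2(K\times Y;\Lambda)$ define two $T$-bundles over $K\times Y$. Both induced $G$-bundles restrict to $P$ on $K$. They therefore define maps $s,s':Y\to X$.

The two maps $K\times Y\to BT$ become homotopic in $BT_{\mathbb Q}$, hence also in $BG_{\mathbb Q}$. By (F4), $s$ and $s'$ induce the same map on rational cohomology.

**The contradiction.** Suppose that $X$ has no $p$-torsion. Let $X'$ be the $(2N+1)$-skeleton of a CW model of $X$ with finite skeleta. Its top homology is free, so $X'$ also has no $p$-torsion. We may regard $s$ and $s'$ as maps to $X'$, and they still agree on rational cohomology.

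The Chern character is injective on $KU^*(Y)$. Hence
$$s^*=s'^*:KU^*(X')\to KU^*(Y).$$
The $p$-local Atiyah–Hirzebruch spectral sequence of $X'$ collapses, because its differentials take torsion values. So $KU^*(X')_{(p)}$ is free over $\mathbb Z_{(p)}$. The Künneth theorem, with $\mathbb Z/2$-gradings, gives
$$KU^*(K\times X')_{(p)}\cong KU^*(K)\otimes KU^*(X')_{(p)}.$$
Therefore $1\times s$ and $1\times s'$ induce the same map on $p$-local K-theory.

Apply this to the vector bundle over $K\times X'$ associated with $V$ and the evaluation map. Let $\ell_\nu$ and $\ell'_\nu$ be the line bundles on $K$ with first Chern classes $\langle\nu,\xi\rangle$ and $\langle\nu,\xi'\rangle$. We obtain
$$\sum_\nu m_\nu[\ell_\nu]\otimes h^{\langle\nu,\eta\rangle}=\sum_\nu m_\nu[\ell'_\nu]\otimes h^{\langle\nu,\eta\rangle}$$
in $KU^0(K)_{(p)}\otimes KU^0(Y)$.

Any $N+1$ consecutive powers of $h$ form a basis of $KU^0(Y)=\mathbb Z[h]/(h-1)^{N+1}$. Comparing the coefficients of $h^{\langle\nu_0,\eta\rangle}$ gives $[\ell_{\nu_0}]=[\ell'_{\nu_0}]$ in $KU^0(K)_{(p)}$. Applying the homomorphism $c_1$ gives
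$$\langle\nu_0,\alpha^\vee\rangle\,e=0\quad\text{in }H^2(K)_{(p)}.$$
This contradicts (6), since $e$ has order $p$. Hence $X$ has $p$-torsion, and Theorem B is proved. ∎

## 6. Surfaces and simple groups

**Proof of Corollary D.** For $S^2$, use Proposition 4.4 with $m=1$. For an orientable surface of positive genus, use Theorem B(2).

A nonorientable surface has $H_1\cong\mathbb Z^r\oplus\mathbb Z/2$ and $H_2=0$. Theorem B(3) gives $2$-torsion. For odd $p$, use Theorem B(2) if $r>0$. If $r=0$, use Theorem B(1), noting that $A(P)=0$ and $L(0)=G$. ∎

Now let $K=S^2$ and $G=\widetilde G/C$, where $\widetilde G$ is simply connected and simple and $C$ is central. For $k=0$, the torsion primes of $X_k$ are those of $G$.

For $k\ne0$, the cocharacter $\mu_k$ is a minuscule fundamental coweight $\omega_j^\vee$; we use Bourbaki's numbering. Let $\widetilde L\subset\widetilde G$ be the preimage of $L(k)$. Its commutator subgroup is simply connected, and a maximal torus of that subgroup is the kernel of the fundamental weight $\omega_j$. Therefore
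$$\operatorname{Tors}\pi_1L(k)\cong\pi_1[L(k),L(k)]\cong\ker(\omega_j|_C).$$

These kernels are computed as follows.

- In $SU(n)$, the weight $\omega_j$ sends a central scalar $\zeta$ to $\zeta^j$.
- In $Sp(n)$, we have $\omega_n(-1)=(-1)^n$.
- In $Spin(r)$, $r\ge5$, the kernel of $\omega_1$ on the centre is the kernel of $Spin(r)\to SO(r)$.
- In $Spin(2n)$, a half-spin weight is faithful on the centre for odd $n$, and has kernel of order two for even $n$.
- For $HSpin(2n)$, the group $C$ is generated by $\exp(2\pi i\,\omega_j^\vee)$, and $\langle\omega_j,\omega_j^\vee\rangle=n/4$.
- The minuscule weights of $E_6$ and $E_7$ are faithful on the centre.

Corollary D and (F1) now give the following table, which covers all nontrivial bundles over $S^2$ with simple structure group. In the first row, $m\mid n$ and $0<k<m$. In the rows where $G$ has type $D_n$, we take $n\ge4$.

| $G$ | $j$ | Type of $L(k)$ | Order of $\operatorname{Tors}\pi_1L(k)$ | Torsion primes of $X_k$ |
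|---|---|---|---|---|
| $SU(n)/(\mathbb Z/m)$ | $kn/m$ | $A_{j-1}\times A_{n-j-1}$ | $\gcd(m,j)$ | primes dividing $\gcd(m,j)$ |
| $SO(2n+1)$, $n\ge2$ | $1$ | $B_{n-1}$ | $2$ | $2$ |
| $PSp(n)$ | $n$ | $A_{n-1}$ | $\gcd(2,n)$ | $2$ if $n$ is even, otherwise none |
| $SO(2n)$, $PSO(2n)$ | $1$ | $D_{n-1}$ | $2$ | $2$ |
| $PSO(2n)$ | $n-1$ or $n$ | $A_{n-1}$ | $\gcd(2,n)$ | $2$ if $n$ is even, otherwise none |
| $HSpin(2n)$, $n$ even | $n-1$ or $n$ | $A_{n-1}$ | $\gcd(2,n/2)$ | $2$ if $4$ divides $n$, otherwise none |
| $E_6/(\mathbb Z/3)$ | $1$ or $6$ | $D_5$ | $1$ | $2$ |
| $E_7/(\mathbb Z/2)$ | $7$ | $E_6$ | $1$ | $2,3$ |

Kameko's theorem for $k\ne0$ is the case $m=n$ of the first row.
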